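\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Quasi-negative curvature and canonical bundle]{A remark on quasi-negative holomorphic curvature and positive canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Wu and Yau \cite[Theorem 2]{WY2}, and Diverio and Trapani \cite{DT}, showed that a compact K\"ahler manifold $X$ with quasi-negative holomorphic sectional curvature satisfies $\int_X c_1(K_X)^n>0$, and deduced that $K_X$ is ample. This note gives a shorter proof of the inequality (Theorem~\ref{th:vol}), and a proof of the ampleness that needs no birational geometry (Theorem~\ref{th:ample}).

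The earlier arguments have three stages. First, $K_X$ is shown to be nef by a continuity method with estimates of all orders \cite{TY,WY2}. Second, the volume is bounded from below by extracting a limit of potentials, through pluripotential theory in \cite{DT} and through estimates of H\"ormander and Cheng--Yau in \cite{WY2}. Third, ampleness is derived from the theorems of Demailly--P\u{a}un \cite{DP} and Moishezon, the base point free theorem and the cone theorem. The recent papers \cite{Wan,QWWZ} also pass through projectivity and the absence of rational curves.

Here the first stage is reduced to subtracting one form from another, and the second to the chain of inequalities \eqref{eq:chain}. The third is replaced by one more equation of Aubin--Yau type and the maximum principle; this is the main new point. We use neither the implicit function theorem nor higher order estimates, beyond quoting the Aubin--Yau theorem as the earlier proofs do, and we take no limit of functions. The only other results quoted are Green's formula and, for the ampleness alone, Alexandrov's maximum principle and Kodaira's embedding theorem.

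The equation and the Schwarz inequality from which we start are those of Wu and Yau \cite{WY1}. Integrating that inequality is an idea of \cite{WY2} and of Guenancia (see the remarks at the end of \cite{DT}), and Jensen's inequality was applied to the resulting integral by Zhang and Zheng \cite{ZZ}. The combination of an auxiliary Monge--Amp\`ere equation with Alexandrov's principle comes from the work of Chen and Cheng \cite{CC} on constant scalar curvature. Related mean value inequalities are discussed in Remark~\ref{re:end}.

\section{Negative holomorphic sectional curvature}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n\ge1$, and $H(\xi)=R(\xi,\bar\xi,\xi,\bar\xi)/|\xi|_\omega^4$ is its holomorphic sectional curvature. We write $dd^c=\sqrt{-1}\,\partial\bar\partial$, $\Ric(\omega)=-dd^c\log\omega^n$ and $\Delta_\omega=\tr_\omega dd^c$. The letters $c$ and $C$ denote positive constants that depend only on $(X,\omega)$ and may change from line to line. We set up the method in the strictly negative case, which is due to \cite{WY1,TY}; see also \cite[Theorem 1]{WY2}.

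\begin{theorem}\label{th:neg}
If $H<0$, then there is a K\"ahler metric $\omega_0$ on $X$ with $\Ric(\omega_0)=-\omega_0$, and $K_X$ is ample.
\end{theorem}

The theorem of Aubin \cite{Au} and Yau \cite{Y1} states that for a K\"ahler form $\chi$ on $X$, a real function $F\in C^\infty(X)$ and a constant $\varepsilon>0$, there is $\psi\in C^\infty(X)$ with
\begin{equation}\label{eq:AY}
 \chi+dd^c\psi>0,\qquad (\chi+dd^c\psi)^n=e^{\varepsilon\psi+F}\chi^n. \tag{AY}
\end{equation}
Put $\theta_t=t\omega-\Ric(\omega)$, a form in the class $t[\omega]+2\pi c_1(K_X)$. Fix positive numbers $t_1$ and $A$ with $0<\theta_{t_1}\le A\omega$, and let
\[
 I=\{t\in[0,t_1] \mid \theta_t+dd^cf>0 \text{ for some } f\in C^\infty(X)\}.
\]
Then $t_1\in I$. Given $t\in I$, apply \eqref{eq:AY} with $\chi=\theta_t+dd^cf$, $\varepsilon=1$ and $F=f+\log(\omega^n/\chi^n)$. The function $u=f+\psi$ satisfies
\[
 \omega_t:=\theta_t+dd^cu>0,\qquad \omega_t^n=e^u\omega^n,
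 \qquad\text{hence}\quad \Ric(\omega_t)=t\omega-\omega_t .
\]
Write $S=\tr_{\omega_t}\omega$ and $\Delta'=\Delta_{\omega_t}$. At a maximum point of $u$ we have $\omega_t\le\theta_t\le A\omega$. This and the arithmetic-geometric mean inequality give
\begin{equation}\label{eq:basic}
 e^u\le A^n,\qquad S\ge e^{-u/n}\ge 1/A \qquad\text{on } X.
\end{equation}
Since $\omega\le S\omega_t$ and $\theta_s+dd^cu=\omega_t-(t-s)\omega$, we also have
\begin{equation}\label{eq:step}
 t\in I,\quad 0\le s\le t,\quad (t-s)\max_XS<1\quad\Longrightarrow\quad s\in I.
\end{equation}
This observation takes the place of the continuity method.

The curvature enters only through the next lemma. It is a version of \cite[Proposition 9]{WY1}, which rests on Yau's Schwarz lemma \cite{Y2} and Royden's averaging argument \cite{Ro}. Define a continuous function $\kappa$ on $X$ by
\[
 \kappa(x)=-\tfrac12\max\{H(\xi)\mid 0\ne\xi\in T_x^{1,0}X\}.
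\]

\begin{lemma}\label{le:Sch}
If $H\le0$, then for every $t\in I$,
\begin{equation}\label{eq:Sch}
 \Delta'\log S\ge\Big(\kappa+\frac tn\Big)S-1.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:Sch}]
At a given point, take normal coordinates for $\omega_t$ in which the matrix $(g_{i\bar j})$ of $\omega$ is diagonal, with entries $\lambda_i$. There $S=\sum\lambda_i$, and $\Ric(\omega_t)$ has diagonal entries $t\lambda_i-1$. Differentiating $S$ twice gives
\[
 \Delta'S=\sum_i(t\lambda_i-1)\lambda_i
 +\sum_{i,j,k}\frac{|\partial_kg_{i\bar j}|^2}{\lambda_j}
 -\sum_{i,k}R_{i\bar ik\bar k},
\]
where $R$ is the curvature of $\omega$. By the Cauchy--Schwarz inequality, the first sum is at least $tS^2/n-S$, and the second is at least
$S^{-1}\sum_k|\sum_i\partial_kg_{i\bar i}|^2=|\partial S|_{\omega_t}^2/S$.
For the third, let $\xi$ be a standard complex Gaussian vector in $\mathbb C^n$, so that
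$\mathbb E(\xi_i\bar\xi_j\xi_k\bar\xi_l)=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}$.
By the K\"ahler symmetries, and since $\kappa\ge0$,
\[
 -\sum_{i,k}R_{i\bar ik\bar k}=-\tfrac12\,\mathbb E\,R(\xi,\bar\xi,\xi,\bar\xi)
 \ge\kappa\,\mathbb E|\xi|_\omega^4\ge\kappa\big(\mathbb E|\xi|_\omega^2\big)^2=\kappa S^2 .
\]
Now use $S\Delta'\log S=\Delta'S-|\partial S|_{\omega_t}^2/S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:neg}]
The maximum principle and \eqref{eq:Sch} give $S\le C:=1/\min_X\kappa$ for all $t\in I$. By \eqref{eq:step}, if $t\in I$ then $\max\{t-1/(2C),0\}\in I$. Starting from $t_1$, we reach $0\in I$ in finitely many steps. The metric $\omega_0$ satisfies $\Ric(\omega_0)=-\omega_0$. So $K_X$ is a positive line bundle, and it is ample by Kodaira's theorem.
\end{proof}

\section{Quasi-negative holomorphic sectional curvature}

One calls $H$ \emph{quasi-negative} if $H\le0$ and there is a point at which $H<0$ in all directions. Equivalently, $\kappa\ge0$ and $\kappa\not\equiv0$. The following is \cite[Theorem 2]{WY2}.

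\begin{theorem}\label{th:vol}
If $H$ is quasi-negative, then $\displaystyle\int_Xc_1(K_X)^n>0$.
\end{theorem}

We need one standard consequence of Green's formula.

\begin{lemma}\label{le:Green}
If $v\in C^\infty(X)$ and $dd^cv\ge-A\omega$, then $\int_X(\max_Xv-v)\,\omega^n\le C$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:Green}]
The Green's function $G$ of $\Delta_\omega$ is bounded below, so we may normalize it to be nonnegative, with $\int_XG(x,\cdot)\,\omega^n$ independent of $x$. Let $\bar v$ be the mean of $v$ with respect to $\omega^n$. As $\Delta_\omega v\ge-nA$,
\[
 v(x)-\bar v=-\int_XG(x,\cdot)\,\Delta_\omega v\;\omega^n\le C\qquad\text{for all } x\in X. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:vol}]
Let $t\in I$ and $m=\max_Xu$. Since $dd^cu\ge-\theta_t\ge-A\omega$, Lemma~\ref{le:Green} gives $\int_X(m-u)\kappa\,\omega^n\le C$. Jensen's inequality for the probability measure proportional to $\kappa\,\omega^n$ then gives $\int_X\kappa e^u\omega^n\ge ce^m$. Therefore
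\begin{equation}\label{eq:chain}
 c\,e^{m-m/n}\le\int_X\kappa S\,\omega_t^n\le\int_X\omega_t^n\le Ce^m .
\end{equation}
The first inequality uses $S\ge e^{-m/n}$, and the second is \eqref{eq:Sch} integrated against $\omega_t^n$. The two ends of \eqref{eq:chain} show that $m\ge-C$. Putting this into its left end, we obtain
\begin{equation}\label{eq:vol}
 \int_X\theta_t^n=\int_X\omega_t^n\ge c\qquad\text{for all } t\in I.
\end{equation}
If $t\in I$ is positive, then $S\le n/t$ by \eqref{eq:Sch} and the maximum principle, so $(1-\frac1{2n})t\in I$ by \eqref{eq:step}. Hence $I$ contains a sequence tending to $0$, and \eqref{eq:vol} yields
$(2\pi)^n\int_Xc_1(K_X)^n=\int_X\theta_0^n\ge c$.
\end{proof}

We turn to the ampleness. As in Section~1, it will follow from a uniform bound for $S$.

\begin{theorem}\label{th:ample}
If $H$ is quasi-negative, then $S\le C$ for all $t\in I$. Consequently there is a K\"ahler metric $\omega_0$ with $\Ric(\omega_0)=-\omega_0$, the bundle $K_X$ is ample, and $X$ is projective.
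\end{theorem}

Two classical facts are needed, neither of which involves curvature. The first is the exponential estimate of H\"ormander \cite[Theorem 4.4.5]{Ho} and Tian \cite{Ti}, which also appears as \cite[Lemma 3]{WY2}. We include a proof, along H\"ormander's lines.

\begin{lemma}\label{le:exp}
There is $\alpha>0$ such that $\int_Xe^{\alpha(\max_Xv-v)}\omega^n\le C$ for all $v\in C^\infty(X)$ with $dd^cv\ge-A\omega$.
\end{lemma}

\begin{lemma}[Alexandrov's maximum principle]\label{le:ABP}
Let $\Omega$ be a domain in the unit ball of $\mathbb C^n$, and let $(h_{i\bar j})$ be a smooth positive definite Hermitian matrix on $\overline\Omega$. Suppose that $w$ and $f$ are smooth on $\overline\Omega$, that $h^{i\bar j}w_{i\bar j}\ge-f$ in $\Omega$, and that $w=0$ on $\partial\Omega$. Then
\[
 \big(\max_{\overline\Omega}w\big)^{2n}\le C_n\int_\Omega f^{2n}(\det h_{i\bar j})^2\,dV,
\]
where $dV$ is Lebesgue measure and $C_n$ depends only on $n$.
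\end{lemma}

Lemma~\ref{le:ABP} is \cite[Theorem 9.1]{GT} in $\mathbb R^{2n}$, because the real coefficient matrix of $h^{i\bar j}\partial_i\partial_{\bar j}$ has determinant $4^{-2n}(\det h_{i\bar j})^{-2}$.

\begin{proof}[Proof of Lemma~\ref{le:exp}]
Assume $\max_Xv=0$. Cover $X$ by finitely many coordinate balls $\{|z|<1\}$, with $z$ defined near $\{|z|\le7\}$. On the larger ball, $\tilde v=v+C(|z|^2-49)$ is plurisubharmonic and nonpositive. By Lemma~\ref{le:Green} there is a point $y$ with $|y|<1$ and $\tilde v(y)\ge-C$. Using polar coordinates about $y$, it suffices to bound $\int_{|\zeta|<1}e^{-\alpha f}\,dV$ uniformly for the functions
\[
 f(\zeta)=\tilde v(y+2\zeta\xi),\qquad \zeta\in\mathbb C,\ |\zeta|\le3,
\]
where $\xi$ is a unit vector. They are subharmonic and nonpositive, so the mean value inequality gives $\int_{|\zeta|<3}|f|\,dV\le C$.

Fix a cutoff function $\rho\ge0$ supported in $\{|\zeta|<3\}$ and equal to $1$ on $\{|\zeta|\le2\}$. With $\Delta$ the Euclidean Laplacian, the positive measure $\nu=\frac1{2\pi}\rho\,\Delta f\,dV$ has mass $\frac1{2\pi}\int f\Delta\rho\,dV\le1/\alpha$, for a uniform $\alpha>0$. Write $\rho f$ as the logarithmic potential of its Laplacian, and integrate by parts in the term containing $\nabla\rho\cdot\nabla f$. Since $\nabla\rho=0$ on $\{|\zeta|\le2\}$, we get
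\[
 -f(\zeta)\le C+\int\log\frac4{|\zeta-\tau|}\,d\nu(\tau)\qquad\text{for } |\zeta|<1.
\]
The integrand is positive, so we may add a point mass at $0$ to $\nu$ and assume that $\alpha\nu$ is a probability measure. By Jensen's inequality, $e^{-\alpha f(\zeta)}\le C\int|\zeta-\tau|^{-1}d\nu(\tau)$. Integrating over $|\zeta|<1$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ample}]
Let $t\in I$. We first claim that
\begin{equation}\label{eq:Lp}
 \int_XS^{2n+1}\omega^n\le C.
\end{equation}
Put $p=(2n+1)/\alpha$ and $\varepsilon=1/(p+n)$. By \eqref{eq:AY} there is $\psi\in C^\infty(X)$ with $\omega_t+dd^c\psi>0$ and
\[
 (\omega_t+dd^c\psi)^n=e^{\varepsilon Q}\omega_t^n,\qquad\text{where } Q=\psi+p\log S.
\]
If $\mu_1,\dots,\mu_n$ are the eigenvalues of $\omega_t+dd^c\psi$ with respect to $\omega_t$, then
\[
 \Delta'\psi=\sum_i(\mu_i-1)\ge\sum_i\log\mu_i=\varepsilon Q.
\]
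With \eqref{eq:Sch} this gives $\Delta'Q\ge\varepsilon Q-p$, so $Q\le p/\varepsilon$ by the maximum principle.

Let $v=u+\psi$. Then $dd^cv\ge-\theta_t\ge-A\omega$ and $e^Q=S^pe^{v-u}$. By \eqref{eq:basic} we have $e^u\le A^n$ and $e^{-u}\le S^n$, which give respectively
\begin{equation}\label{eq:two}
 S^p\le Ce^{-v}\qquad\text{and}\qquad e^{\varepsilon Q}\le Se^{\varepsilon v}.
\end{equation}
Note that $\int_XS\,\omega_t^n=n\int_X\omega\wedge\theta_t^{n-1}\le C$ by Stokes' theorem. Hence \eqref{eq:vol} and the second inequality in \eqref{eq:two} yield
\[
 c\le\int_X\omega_t^n=\int_Xe^{\varepsilon Q}\omega_t^n\le Ce^{\varepsilon\max_Xv}.
\]
Thus $\max_Xv\ge-C$, and the first inequality in \eqref{eq:two} becomes $S^p\le Ce^{\max_Xv-v}$. Raising this to the power $\alpha$ and applying Lemma~\ref{le:exp} proves \eqref{eq:Lp}.

Now let $S$ attain its maximum $M$ at $x_0$. Choose coordinates centered at $x_0$ with $C^{-1}\omega\le dd^c|z|^2\le C\omega$ on $\{|z|\le1\}$. Since $X$ is compact, $C$ can be taken independent of $x_0$. The function
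\[
 w=\log(S/M)+1-|z|^2
\]
equals $1$ at the origin and is nonpositive on $\{|z|=1\}$. Let $\Omega$ be the component of $\{|z|<1,\ w>0\}$ containing the origin. Then $w=0$ on $\partial\Omega$, and $S\ge M/e$ in $\Omega$. By \eqref{eq:Sch} and \eqref{eq:basic},
\[
 \Delta'w\ge-1-CS\ge-(A+C)S,
\]
and the matrix of $\omega_t$ has determinant at most $Ce^u\le C$. Lemma~\ref{le:ABP} and \eqref{eq:Lp} now give
\[
 1\le C\int_\Omega S^{2n}\omega^n\le\frac CM\int_XS^{2n+1}\omega^n\le\frac CM .
\]
So $S\le C$ for all $t\in I$. The remaining assertions follow from \eqref{eq:step}, exactly as in the proof of Theorem~\ref{th:neg}.
\end{proof}

\begin{remark}\label{re:end}
The last proof uses only $H\le0$ and \eqref{eq:vol}. If $H\le0$ and $\int_Xc_1(K_X)^n>0$, then $I\supset(0,t_1]$ and the polynomial $\int_X\theta_t^n$ is positive on $[0,t_1]$, so \eqref{eq:vol} holds and $K_X$ is ample. This is the implication obtained by algebraic geometry in \cite[Section 2]{DT}.

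The passage from \eqref{eq:vol} to $S\le C$ amounts to a mean value inequality for $\log S$. Guo, Phong and Sturm \cite{GPS} proved general inequalities of this kind by auxiliary Monge--Amp\`ere equations. For the metrics $\omega_t$, Zhang \cite[Lemma 2.1]{Z} records one that could also be used here. These results rest on uniform $L^\infty$ or diameter estimates in degenerating K\"ahler classes, which the argument above does not need.
\end{remark}

\begin{thebibliography}{QWWZ26}

\bibitem[Aub78]{Au} T. Aubin, \emph{\'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. (2) \textbf{102} (1978), 63--95.

\bibitem[CC21]{CC} X. Chen and J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics (I): A priori estimates}, J. Amer. Math. Soc. \textbf{34} (2021), 909--936.

\bibitem[DP04]{DP} J.-P. Demailly and M. P\u{a}un, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. (2) \textbf{159} (2004), 1247--1274.

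\bibitem[DT19]{DT} S. Diverio and S. Trapani, \emph{Quasi-negative holomorphic sectional curvature and positivity of the canonical bundle}, J. Differential Geom. \textbf{111} (2019), 303--314.

\bibitem[GT83]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[GPS22]{GPS} B. Guo, D. H. Phong and J. Sturm, \emph{Green's functions and complex Monge--Amp\`ere equations}, arXiv:2202.04715.

\bibitem[H\"or90]{Ho} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[QWWZ26]{QWWZ} C. Qing, W. Wang, X. Wang and X. Zhou, \emph{Compact K\"ahler manifolds with semi-negative holomorphic sectional curvature}, arXiv:2612.42717.

\bibitem[Roy80]{Ro} H. L. Royden, \emph{The Ahlfors--Schwarz lemma in several complex variables}, Comment. Math. Helv. \textbf{55} (1980), 547--558.

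\bibitem[Tia87]{Ti} G. Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. \textbf{89} (1987), 225--246.

\bibitem[TY17]{TY} V. Tosatti and X. Yang, \emph{An extension of a theorem of Wu--Yau}, J. Differential Geom. \textbf{107} (2017), 573--579.

\bibitem[Wan26]{Wan} X. Wan, \emph{Positivity of the canonical bundle and Hermitian metrics with quasi-negative holomorphic sectional curvature}, arXiv:2610.08111.

\bibitem[WY16a]{WY1} D. Wu and S.-T. Yau, \emph{Negative holomorphic curvature and positive canonical bundle}, Invent. Math. \textbf{204} (2016), 595--604.

\bibitem[WY16b]{WY2} D. Wu and S.-T. Yau, \emph{A remark on our paper ``Negative holomorphic curvature and positive canonical bundle''}, Comm. Anal. Geom. \textbf{24} (2016), 901--912.

\bibitem[Yau78a]{Y1} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation. I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

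\bibitem[Yau78b]{Y2} S.-T. Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. \textbf{100} (1978), 197--203.

\bibitem[Zha26]{Z} Y. Zhang, \emph{Compact K\"ahler manifolds with nonpositive holomorphic sectional curvature}, arXiv:2612.42748.

\bibitem[ZZ20]{ZZ} Y. Zhang and T. Zheng, \emph{On almost quasi-negative holomorphic sectional curvature}, arXiv:2010.01314.

\end{thebibliography}
\end{document}
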